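# The Chvátal–Sankoff constant for large alphabets: the Arratia–Steele formula holds up to $O(k^{-3/2})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_k$ be the Chvátal–Sankoff constant, the limiting normalised length of a longest common subsequence of two random words over $k$ letters. Kiwi, Loebl and Matoušek proved that $\gamma_k=(2+o(1))/\sqrt k$. We prove that
$$\gamma_k=\frac{2}{1+\sqrt k}+O(k^{-3/2}),$$
which determines the second-order term. We obtain the corresponding result for words of unequal lengths, and show that $\gamma_k\le 2/\sqrt k-1/k$ for every $k$.

## 1. Introduction

Let $X=(X_i)_{i\ge1}$ and $Y=(Y_j)_{j\ge1}$ consist of independent uniform letters from $\{1,\dots,k\}$. Let $L(x,y)$ be the length of a longest common subsequence (LCS) of $X_1\cdots X_x$ and $Y_1\cdots Y_y$. By superadditivity, the limit
$$\gamma_k(\alpha)=\lim_{n\to\infty}\frac1n\,\mathbb E L(\lfloor \alpha n\rfloor,n)$$
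exists, is concave and nondecreasing in $\alpha$, and satisfies $\mathbb EL(x,n)\le n\gamma_k(x/n)$. The problem of determining $\gamma_k=\gamma_k(1)$ goes back to Chvátal and Sankoff [8].

### Previous results

Arratia and Steele conjectured that $\gamma_k=2/(1+\sqrt k)$; see [7, 17]. This value is exact in the *Bernoulli matching model*, where the events $\{X_i=Y_j\}$ are replaced by independent events of probability $1/k$. For that model and $1/k<\alpha<k$, Seppäläinen [16] showed that the limit is
$$\beta_k(\alpha)=\frac{2\sqrt{\alpha k}-\alpha-1}{k-1}.$$

For words, the conjecture fails at $k=2$: one has $0.7926<\gamma_2\le 0.82628$, by Heineman et al. [10] and Lueker [13]. Simulations and non-rigorous expansions by Boutet de Monvel [4, 5] and Bundschuh [7] indicate that $\beta_k$ nevertheless becomes a very accurate approximation as $k$ grows.

To my knowledge, the best rigorous result in this direction is the theorem of Kiwi, Loebl and Matoušek [12] that $\gamma_k\sqrt k\to2$, which had been conjectured by Sankoff and Mainville. It does not distinguish $2/(1+\sqrt k)$ from $2/\sqrt k$, and leaves the order and the coefficient of the next term open.

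### New results

**Theorem 1.** For every fixed $\alpha>0$, as $k\to\infty$,
$$\gamma_k(\alpha)=\beta_k(\alpha)+O_\alpha(k^{-3/2}).$$
In particular,
$$\gamma_k=\frac2{\sqrt k}-\frac2k+O(k^{-3/2}).$$

**Theorem 2.** Let $k\ge2$ and $1\le y<kx$. The expected LCS length of *any fixed* word of length $x$ and a uniformly random word of length $y$ is at most $2\sqrt{xy/k}-y/k$. In particular,
$$\gamma_k\le \frac2{\sqrt k}-\frac1k\qquad\text{for every }k\ge2 .$$

For example, Theorem 2 gives $\gamma_{10}<0.5325$ and $\gamma_{15}<0.4498$, whereas Dančík's upper bounds [9] are about $0.535$ and $0.465$. Bukh and Cox [6] found by computation periodic words that match a random word better than an independent random word does. Theorems 1 and 2 show that any such advantage is at most $(1+o(1))/k$ per letter.

I do not prove that the error in Theorem 1 has exact order $k^{-3/2}$, and I do not determine its sign.

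### Method

The starting point is the method of Basdevant, Enriquez and Gerin [2] for distances in highly supercritical percolation. They pass to a nearby model in which the increments of the distance along a cross-section form an exclusion process with a known stationary law. Putting that process in equilibrium makes the expected growth exactly linear. They then control the rare local defects at which the two models differ.

Here the nearby model is Bernoulli matching, whose increment process has i.i.d. Bernoulli stationary laws [3, 16]. The defects are rectangles of four matches, of which any three force the fourth.

In [2], boxes containing a defect can be discarded. That is too costly at the precision we need. Instead we put the equilibrium profile on the *terminal* boundary and reveal $Y$ one letter at a time. This gives an exact formula for the effect of the defects (Proposition 5), which we then estimate.

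## 2. An equilibrium boundary

A *match* is a pair $(i,j)$ with $X_i=Y_j$; it lies in column $i$ and row $j$. A *path* takes unit steps right or up. It may also take the step $(i-1,j-1)\to(i,j)$ when $(i,j)$ is a match, and it then *uses* that match. Thus $L(x,y)$ is the largest number of matches used by a path from $(0,0)$ to $(x,y)$.

Fix $\rho\in(0,1)$ and put $m=(1-\rho)/\rho$. Let $b_1,b_2,\dots$ be i.i.d. Bernoulli($\rho$), independent of the words. Sites with $b_i=1$ carry a *particle*. Put $B(i)=b_1+\dots+b_i$. For $n\ge0$ define
$$W(i)=L(i,n)-B(i),\qquad M=M_n=\max_{i\ge0}W(i).$$
The *score* of a path from $(0,0)$ to $(z,n)$ is the number of matches it uses minus $B(z)$. So $M$ is the maximal score, and $0\le M\le n$. Set
$$A_d=\{i\ge0: W(i)\ge M-d\},\qquad A=A_0,\qquad \tau=\max A,$$
$$S=\{s\ge1: s-1\in A,\ b_s=0\},\qquad U=\{X_s:s\in S\}.$$
These sets are almost surely finite.

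The best score of a path using a match $(s,n+1)$ is $W(s-1)+1-b_s$. This exceeds $M_n$ exactly when $s\in S$. Hence $M_{n+1}-M_n=\mathbf 1\{Y_{n+1}\in U\}$, and
$$\mathbb EM_{n+1}-\mathbb EM_n=\mathbb E|U|/k. \tag{1}$$

Call nonnegative random variables $(\phi_i)_{i\ge0}$ *adapted* if $\phi_i$ depends only on $Y$ and $(X_1,b_1),\dots,(X_i,b_i)$.

**Lemma 3.** For any fixed words $X,Y$ and any adapted $(\phi_i)$,
$$\mathbb E\sum_{s\in S}\phi_{s-1}=m\,\mathbb E\phi_\tau .$$
In particular, $\mathbb E|S|=m$.

*Proof.* Suppose $s\in S$. Adding a particle at $s$ lowers $W$ by one on $[s,\infty)$, which makes $\tau=s-1$.

Conversely, suppose $\tau=s-1$. Then $W(s)<W(s-1)$, so $b_s=1$. Removing this particle raises $W$ by one on $[s,\infty)$, where it was at most $M-1$. Afterwards $s\in S$.

This bijection preserves $\phi_{s-1}$, and $\mathbb P(b_s=0)=m\,\mathbb P(b_s=1)$. Therefore $\mathbb E[\phi_{s-1};s\in S]=m\,\mathbb E[\phi_{s-1};\tau=s-1]$. Sum over $s$. ∎

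The argument resembles the isolation lemma of [14]. It also shows that $\mathbb P(|S|>c)=m\,\mathbb P(|S|=c)$, so $|S|$ is geometric whatever the words are. A new row of *independent* matches would therefore increase $M$ with probability exactly $m/(k+m)$. This is the sense in which the boundary is in equilibrium.

*Proof of Theorem 2.* Extend the fixed word arbitrarily to an infinite word $X$. Equation (1) uses only the randomness of $Y_{n+1}$. Since $|U|\le|S|$, Lemma 3 gives $\mathbb EM_y\le ym/k$. Hence
$$\mathbb EL(x,y)\le\rho x+\mathbb EM_y\le \rho x+\frac{y(1-\rho)}{k\rho}.$$
Take $\rho=\sqrt{y/(kx)}$. ∎

If $y\ge kx$, then $L(x,y)\le x\le\sqrt{xy/k}$. Thus for all $x,y$,
$$\mathbb EL(x,y)\le2\sqrt{xy/k}. \tag{2}$$

## 3. There are few near-maximisers

**Lemma 4.** There are absolute constants $m_0,C$ such that, for $m\ge m_0$, every $n$ and any fixed words $X,Y$,
$$\mathbb E|A_2|^2\le Cm^2 .$$

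*Proof.* Let $x_0=0$, and let $x_1<\dots<x_N$ be the points where $L(\cdot,n)$ increases. Then $L(x_l,n)=l$. Put $K_d=\#\{l:x_l\in A_d\}$. We first prove, by induction on $p\in\{0,1,2,3\}$, that
$$\mathbb EK_d^{\,p}\le C_p^{\,d+1}\qquad\text{for all }d\ge0, \tag{3}$$
with absolute constants $C_p$. We may take $C_0=1$.

For the induction step put $\theta=2eC_{p-1}$, assume $m\ge2\theta$, and write $g=d+1$. Define
$$r_l=\#\{l'\le l:W(x_{l'})\ge W(x_l)-d\}.$$
This depends only on $b_1,\dots,b_{x_l}$. If $x_l\in A_{d'}$, then $r_l\le K_{d+d'}$. If $x_l$ is the $r$-th of the points counted by $K_d$, then $r\le r_l$. Hence
$$K_d^{\,p}\le p\sum_l r_l^{\,p-1}\mathbf 1\{x_l\in A_d\}.$$
The indices $l>N-g$ contribute at most $gK_{2d}^{p-1}$ to the sum.

For $l\le N-g$, let $I=(x_l,x_{l+g}]$ and $h=|I|$. Let $\pi(c)$ be the probability that $I$ contains exactly $c$ particles; it is proportional to $\binom hc m^{-c}$. We split $\mathbb E[r_l^{p-1};x_l\in A_d]$ according to $c$.

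*Case 1: $c+g\le\theta h/m$.* Then $c+g\le h/2$, so
$$\frac{\pi(c)}{\pi(c+g)}=\prod_{j=1}^g\frac{(c+j)m}{h-c-j+1}\le(2\theta)^g.$$
Add $g$ particles at uniformly chosen empty sites of $I$. This turns the conditional law given $c$ particles into the conditional law given $c+g$ particles, and does not change $r_l$. If $x_l\in A_d$ beforehand, then afterwards the event
$$F_l=\{x_l\in A_d,\ \ W<W(x_l)\text{ on }[x_{l+g},\infty)\}$$
holds.

If $F_l$ holds and $l'\ge l+g$, then $W(x_{l'})<W(x_l)$. Since $W$ takes at most $g$ values on $A_d$, at most $g$ of the events $F_l$ hold in each residue class modulo $g$. Summed over $c$ and $l$, Case 1 therefore contributes at most $(2\theta)^g g^2\,\mathbb EK_{2d}^{p-1}$.

*Case 2: $c+g>\theta h/m$.* Then
$$\frac{\pi(c)}{\pi(0)}\le\frac{(c+g)^c}{\theta^c\,c!}\le e^{c+g}\theta^{-c}.$$
Remove all particles from $I$. If $x_l\in A_d$ beforehand, then afterwards the event
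$$F_{l,c}=\{x_l\in A_{d+c},\ \ W\le W(x_l)+d\text{ on }[0,x_l],\ \ W(x_{l+g})=W(x_l)+g\}$$
holds.

If $F_{l,c}$ and $F_{l',c}$ hold with $l'\ge l+g$, then $W(x_l)+g\le W(x_{l'})+d$, so $W(x_{l'})>W(x_l)$. For fixed $c$, at most $g(g+c)$ of these events can therefore hold.

Altogether,
$$\frac1p\,\mathbb EK_d^{\,p}\le\big(g+g^2(2\theta)^g\big)\mathbb EK_{2d}^{p-1}+\sum_{c\ge0}g(g+c)\,e^{c+g}\theta^{-c}\,\mathbb EK_{2d+c}^{p-1}.$$
By the induction hypothesis and the choice of $\theta$, the series converges and the right side is at most exponential in $d+1$. This proves (3).

Now take $d=2$. Let $\ell_l$ be the distance from $x_l$ to the third particle strictly after it. Between consecutive points $x_l$, and after $x_N$, the function $W$ never increases, and it drops at each particle. Hence $|A_2|\le\sum_l\ell_l\mathbf 1\{x_l\in A_2\}$. By Cauchy–Schwarz and $\sum r^{-2}<2$,
$$|A_2|^2\le2\sum_l r_l^2\,\ell_l^2\,\mathbf 1\{x_l\in A_2\}.$$
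Given $b_1,\dots,b_{x_l}$, the indicator is increasing in the remaining $b_i$, while $\ell_l$ is decreasing. Harris's inequality says that an increasing and a decreasing function of independent variables are negatively correlated. It gives
$$\mathbb E|A_2|^2\le2\,\mathbb E\ell_0^2\;\mathbb EK_4^3\le Cm^2.\qquad∎$$

## 4. An exact formula and the lower bound

From now on both words are random. Let $\omega=((X_i,b_i))_{i\ge1}$ be the sequence of columns. Let $\omega^{i,a}$ be obtained by inserting the column $(a,0)$ after position $i$. Since the columns are i.i.d., every nonnegative function $F$ of $\omega$ and $Y$ satisfies
$$\mathbb E\big[F(\omega)(1-b_{i+1})\big]=\frac{1-\rho}k\sum_{a=1}^k\mathbb EF(\omega^{i,a}). \tag{4}$$
The insertion leaves $W$ unchanged on $[0,i]$. For $v\ge i$, the new value at $v+1$ is $W(v)$ or $W(v)+1$. So $M$ increases by $0$ or $1$. Define
$$V_i=\{a:M(\omega^{i,a})=M(\omega)+1\},\qquad U_i=\{X_s:s\le i,\ b_s=0,\ W(s-1)=W(i)\}.$$
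The set $U_i$ depends only on $Y$ and the first $i$ columns. For $i\in A$ it equals $\{X_s:s\in S,\ s\le i\}$. Since $S\subset A$, we have $U_\tau=U$.

**Proposition 5.** For all $k,n,\rho$,
$$\mathbb EM_{n+1}-\mathbb EM_n=\frac m{k+m}+\frac{1-\rho}{k(k+m)}\,(\Gamma_n^+-\Gamma_n^-),$$
where
$$\Gamma_n^+=\mathbb E\sum_{i\in A}|U_i\cap V_i|,\qquad \Gamma_n^-=\frac1k\,\mathbb E\sum_{i\in A}|U_i|\,|V_i|.$$

*Proof.* We have $i\in A(\omega^{i,a})$ exactly when $i\in A(\omega)$ and $a\notin V_i$. Counting repeated letters gives
$$|S|-|U|=\sum_{s\in S}\mathbf 1\{X_s\in U_{s-1}\}.$$
By Lemma 3 and (4),
$$m-\mathbb E|U|=\frac{1-\rho}k\,\mathbb E\sum_{i\in A}|U_i\setminus V_i|.$$
Lemma 3 with $\phi_i=|U_i|$, followed by (4), gives
$$\frac mk\,\mathbb E|U|=\frac1k\,\mathbb E\sum_{s\in S}|U_{s-1}|=\frac{1-\rho}k\,\mathbb E\sum_{i\in A}|U_i|\Big(1-\frac{|V_i|}k\Big).$$
Subtracting, we obtain
$$\Big(1+\frac mk\Big)\mathbb E|U|-m=\frac{1-\rho}k(\Gamma_n^+-\Gamma_n^-).$$
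Now use (1). ∎

**Lemma 6.** Let $\phi_i=\#\{u\le i:W(u)\ge W(i)\}$. For $m\ge m_0$,
$$\mathbb E\sum_{i\in A_1}\phi_i|V_i|\le Ckm .$$

*Proof.* Let $d\in\{0,1\}$. We have $i\in A_d(\omega^{i,a})$ exactly when $i\in A_d(\omega)$ and it is not the case that both $W(i)=M-d$ and $a\in V_i$. Apply (4) to $F=\phi_i\mathbf 1\{i\in A_d\}$ and rearrange:
$$\frac{1-\rho}k\,\mathbb E\big[\phi_i|V_i|;\,W(i)=M-d\big]=\mathbb E\big[\phi_i\,(b_{i+1}-\rho);\,i\in A_d\big].$$
The right side is at most $(1-\rho)\,\mathbb E[\phi_ib_{i+1};i\in A_d]$. Removing a particle at $i+1$ raises $M$ by at most one, so
$$\mathbb E[\phi_ib_{i+1};\,i\in A_d]\le\frac1m\,\mathbb E[\phi_i;\,i\in A_{d+1}].$$
For $i\in A_2$ we have $\phi_i\le|A_2|$. Summing over $i$ and $d$ gives the bound $(2k/m)\,\mathbb E|A_2|^2$. Apply Lemma 4. ∎

Since $|U_i|\le\phi_i$, Lemma 6 gives $\Gamma_n^-\le Cm$. Since $\Gamma_n^+\ge0$, Proposition 5 yields
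$$\mathbb EM_n\ge n\,\frac m{k+m}\Big(1-\frac Ck\Big)\qquad(n\ge0,\ m\ge m_0). \tag{5}$$

Differentiation shows that, for $1/k<\alpha<k$,
$$\beta_k(\alpha)=\min_{m>0}\Big(\frac\alpha{1+m}+\frac m{k+m}\Big),\quad\text{attained at } m_*=\frac{\sqrt k\,(\sqrt{\alpha k}-1)}{\sqrt k-\sqrt\alpha}\sim\sqrt{\alpha k}. \tag{6}$$

*Proof of the lower bound in Theorem 1.* Let $k$ be large, and let $\rho$ be a supergradient of $\gamma_k(\cdot)$ at $\alpha$. By (2), $\gamma_k(\alpha)<1$. Greedy matching gives $\gamma_k(2k)=1$, so $\rho>0$. Concavity and (2) give $\rho\le\gamma_k(\alpha)/\alpha\le2/\sqrt{\alpha k}$, so $m\ge m_0$.

By the choice of $\rho$, every $i$ satisfies
$$\mathbb EW(i)\le n\gamma_k(i/n)-\rho i\le n(\gamma_k(\alpha)-\rho\alpha).$$
Let $n\to\infty$ with $k$ fixed. With probability $1-o(1)$ we have $B(\lfloor n^{3/2}\rfloor)>n$, so all maximisers of $W$ lie in $[0,n^{3/2}]$. By the bounded differences inequality, with probability $1-o(1)$ we also have $W(i)\le\mathbb EW(i)+n^{0.9}$ throughout that interval. Since $0\le M_n\le n$,
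$$\mathbb EM_n\le n(\gamma_k(\alpha)-\rho\alpha)+o(n).$$
Combining this with (5), (6) and $\rho=1/(1+m)$ gives
$$\gamma_k(\alpha)\ge(1-C/k)\,\beta_k(\alpha)=\beta_k(\alpha)-O(k^{-3/2}).\qquad∎$$

## 5. The geometry of near-optimal paths

For the upper bound we need $\Gamma_n^+=O(\sqrt k)$. This section supplies the geometric estimate used to prove it.

Throughout, $\alpha$ is fixed, $k$ is large, and constants may depend on $\alpha$. An event holds *with overwhelming probability* (w.o.p.) if its failure probability is $O(k^{-D})$ for every fixed $D$, uniformly in the parameters. We may intersect polynomially many such events.

A box with integer sides $x,y\ge0$ has *size* $r=x+y$ and *tilt* $t=(x-y)/r$. Put $\psi(t)=\sqrt{1-t^2}$, so that $2\sqrt{xy}=r\psi(t)$. The *value* of a box is the LCS length of the two corresponding subwords. Fix $\kappa$ with $|\alpha-1|/(\alpha+1)<\kappa<1$, and set
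$$r_0=k^{0.505},\qquad\varepsilon=(\log k)^{-3}.$$

**Lemma 7.** W.o.p., every box in $[0,k^5]^2$ of size $r\ge r_0$ and tilt $t$ has value at most $(\psi(t)+\varepsilon)r/\sqrt k$. If $|t|\le\kappa$, its value is also at least $(\psi(t)-\varepsilon)r/\sqrt k$.

*Proof.* The variable $L=L(x,y)$ changes by at most one when a letter is changed, and $L\ge s$ is certified by $2s$ letters. Talagrand's inequality ([11, Theorem 2.29], as applied in [12]) gives, for a median $\bar L$,
$$\mathbb P(|L-\bar L|\ge\lambda)\le4\exp\Big(-\frac{\lambda^2}{8(\bar L+\lambda)}\Big).$$
By (2), $\bar L\le2(x+y)/\sqrt k$. Put $\eta=k^{-0.001}$. For any fixed $c>0$ and $cr_0\le x+y\le k^7$, it follows that w.o.p.
$$|L(x,y)-\mathbb EL(x,y)|\le\eta\,(x+y)/\sqrt k. \tag{7}$$
Together with (2), this proves the upper bound. For the lower bound it suffices to show that
$$\mathbb EL(x,y)\ge(1-\varepsilon/2)\,2\sqrt{xy/k}$$
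whenever $x,y\le k^5$, $x+y\ge r_0$ and $|t|\le\kappa$.

Put $x'=(1-\varepsilon/8)x$ and $\mu=\sqrt{x'y/k}$. Use the boundary of Section 2 with $n=y$ and $\rho=\mu/x'\asymp k^{-1/2}$. By (5),
$$\mathbb EM_y\ge(1-O(k^{-1/2}))\,\mu.$$
By (7) and Chernoff's bound for $B$, w.o.p. we have $W(i)<0$ for all $i>k^6$, and
$$W(i)\le\mathbb EW(i)+C\eta\mu\,(1+i/x')\qquad\text{for all }i\le k^6.$$
Since $0\le M_y\le k^5$, some deterministic $i=\sigma x'$ must satisfy
$$\mathbb EW(i)\ge\mu\big(1-C'\eta(1+\sigma)\big).$$
On the other hand, (2) gives $\mathbb EW(i)\le\mu\big(1-(\sqrt\sigma-1)^2\big)$. Hence $\sigma=1+O(\sqrt\eta)$. In particular $i\le x$, and
$$\mathbb EL(x,y)\ge\mathbb EW(i)+\rho i\ge(2-O(\sqrt\eta))\,\mu\ge(1-\varepsilon/2)\,2\sqrt{xy/k}.\qquad∎$$

For the rest of the paper take $m=m_*$, so that $\rho\sim1/\sqrt{\alpha k}$. Call a path from $(0,0)$ to a point $(z,n)$ *near-optimal* if its score is at least $M-1$. Define
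$$R_i=\{j\ge1:(i,j)\text{ is a vertex of some near-optimal path}\},$$
$$T_{u,v}=\{a:\ a=Y_j=Y_{j'}\text{ for some }j\in R_u,\ j'\in R_v,\ j\ne j'\}.$$

**Proposition 8.** Uniformly for $k^2\le n\le k^4$, w.o.p. $|T_{u,v}|\le\sqrt k$ for all $u,v$.

*Proof.* Put
$$q=\lceil\log k\rceil,\qquad w=\lfloor k^{0.48}\rfloor,\qquad\nu=\lceil k^{0.15}\rceil.$$

**Step 1. W.o.p., every near-optimal path splits into pieces of size less than $3r_0$, each using more than $q$ matches.**

The size and tilt of a subpath are those of the box spanned by its endpoints. We use the usual curvature argument for geodesics (cf. [15]).

W.o.p. the conclusion of Lemma 7 holds, $B(k^5)>n+1$, and $B(i)=\rho i+o((i+n)/\sqrt k)$ uniformly for $i\le k^5$. Work on this event. A near-optimal path ends at some $(z,n)$ with $z\le k^5$. We have
$$\sqrt k\,M\ge\sqrt k\,W(\lfloor\alpha n\rfloor)\ge(\sqrt\alpha-o(1))\,n$$
and
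$$\sqrt k\,W(z)\le\sqrt\alpha\,n-\frac{(\sqrt z-\sqrt{\alpha n})^2}{\sqrt\alpha}+o(z+n).$$
Since $W(z)\ge M-1$, it follows that $z=(\alpha+o(1))n$. So the whole path has tilt $(\alpha-1)/(\alpha+1)+o(1)$.

The number of matches on any subpath is at least the value of its box minus one. Otherwise, replacing that subpath would give a score above $M$.

Take a subpath of size $r\ge3r_0$ and tilt $t$ with $|t|\le\kappa$. Cut it at a vertex into parts of sizes $r_1,r_2\ge r/3$ and tilts $t_1,t_2$. Since $rt=r_1t_1+r_2t_2$ and $\psi''\le-1$, Lemma 7 gives
$$r(\psi(t)-\varepsilon)-\sqrt k\le\sum_{i=1}^2r_i(\psi(t_i)+\varepsilon)\le r(\psi(t)+\varepsilon)-\frac12\sum_{i=1}^2r_i(t_i-t)^2 .$$
As $\sqrt k\le\varepsilon r$, we obtain $|t_i-t|\le\sqrt{18\varepsilon}$.

Starting from the whole path, repeat this cutting until all pieces have size in $[r_0,3r_0)$. There are $O(\log k)$ generations, so the tilt changes by $O(\sqrt\varepsilon\log k)=o(1)$ in total. By induction it stays in $[-\kappa,\kappa]$. By Lemma 7, each final piece uses at least $(\psi(\kappa)-\varepsilon)k^{0.005}-1>q$ matches.

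**Step 2. W.o.p., every piece skips a square.**

Partition the positive integers into *blocks* of $2w$ consecutive integers. For blocks $I,J$, say that a path *skips* $I\times J$ if it uses two consecutive matches $(i,j),(i',j')$ with $I\subset(i,i')$ and $J\subset(j,j')$.

Matches in distinct rows and distinct columns occur independently. Consider strictly increasing sequences of $q+1$ matches in $[1,k^5]^2$ all of whose increments satisfy $\Delta i\,\Delta j\le k^{0.99}$. Their expected number is at most
$$k^{10}\big(k^{-0.01}(1+\log k)\big)^q,$$
so w.o.p. there is none.

Each piece from Step 1 then has consecutive matches with $\Delta i\,\Delta j>k^{0.99}$. Both increments are at most $3r_0$, so both are at least $k^{0.485}/3>4w+1$. The piece therefore skips a square.

Consequently, every vertex of a near-optimal path is within distance $3r_0$ of a square skipped by that path.

**Step 3. W.o.p., for each block $I$, fewer than $\nu$ squares $I\times J$ are skipped by near-optimal paths.**

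First, w.o.p. any two blocks $J,J'\subset[1,k^5]$, possibly equal, satisfy
$$|\{Y_j:j\in J\cup J'\}|\ge|J\cup J'|-q. \tag{8}$$
Indeed, each of the at most $4w$ letters repeats an earlier one with conditional probability at most $4w/k$. So the probability of $q$ or more repetitions is at most $(16w^2/k)^q$.

Fix a block $I\subset[1,k^5]$ and an integer $h\in[0,n]$. Condition on $b$, on a word $Y$ satisfying (8), and on all $X_i$ with $i\notin I$. Let $\mathcal J$ be the set of blocks $J$ such that some path of score at least $h-1$ skips $I\times J$. Such paths use no match in the columns of $I$, so $\mathcal J$ is determined by the conditioning.

It suffices to show that if $|\mathcal J|\ge\nu$, then $M>h$ with overwhelming conditional probability. A union bound over $I$ and $h$, applied with $h=M$, then proves the claim.

Choose $\nu$ blocks of $\mathcal J$ and split each into two halves of length $w$. By (8), each half contains at least $w-2\nu q\ge w/2$ letters of $Y$ that occur in no other chosen half. Call these sets of letters $G_J$ for the first half of $J$, and $H_J$ for the second.

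Reveal the first $w$ letters of $X$ in $I$. As long as fewer than $\nu/2$ of the sets $G_J$ have been hit, the next letter hits a new one with probability at least $\nu w/(4k)$. Since $\nu w^2/(4k)\ge k^{0.11}/5$, Chernoff's bound shows that w.o.p. at least $k^{0.1}$ of them are hit.

The remaining $w$ letters in $I$ then miss all the corresponding sets $H_J$ with probability at most
$$\exp\big(-k^{0.1}w^2/(2k)\big)\le\exp(-k^{0.05}).$$
So w.o.p. some square $I\times J$ with $J\in\mathcal J$ contains two matches in increasing position. Rerouting the corresponding path through them gives a score of at least $h+1$, as required.

**Step 4. Counting.**

Fix $i$. There are $O(r_0/w)$ blocks $I$ within distance $3r_0$ of $i$. Each gives fewer than $\nu$ skipped squares, and each square is within distance $3r_0$ of $O(r_0/w)$ row blocks. By Step 2, the set $R_i$ meets
$$O\big(\nu(r_0/w)^2\big)=O(k^{0.2})$$
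blocks. By (8), each pair of blocks contributes at most $q$ letters to $T_{u,v}$. Hence $|T_{u,v}|=O(k^{0.4}\log k)\le\sqrt k$. ∎

## 6. The upper bound

**Proposition 9.** For $m=m_*$, uniformly for $k^2\le n\le k^4$, we have $\Gamma_n^+=O(\sqrt k)$.

*Proof.* For $i\in A$,
$$|U_i\cap V_i|\le\#\{s\in S:s\le i,\ X_s\in V_i\}.$$
Write $s=u+1$ and $i=v+1$, and apply (4) at position $u$. This gives
$$\Gamma_n^+\le\frac1k\sum_{0\le u\le v}\ \sum_{a=1}^k\mathbb P\big(u,\,v+1\in A(\omega^{u,a}),\ \ a\in V_{v+1}(\omega^{u,a})\big).$$
In terms of $\omega$, the event on the right implies the following:

- $u\in A$ and $a\notin V_u$;
- $v\in A_1$;
- inserting two columns $(a,0)$, one after position $u$ and one after position $v$, raises the maximal score to $M+1$.

Suppose in addition that $a\notin V_v$. Then neither insertion alone raises $M$. So a path of score $M+1$ must use a match in each new column, in rows $j<j'$ with $Y_j=Y_{j'}=a$.

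Contract the two new columns, turning these two diagonal steps into vertical steps. The result is a path of score $M-1$ in $\omega$ through $(u,j)$ and $(v,j')$. Hence $a\in T_{u,v}$.

We have shown that
$$\Gamma_n^+\le\frac1k\,\mathbb E\sum_{\substack{u\in A,\ v\in A_1\\u\le v}}\big(|V_v|+|T_{u,v}|\big).$$
For each $v$ there are at most $\phi_v$ choices of $u$. By Lemma 6, the terms $|V_v|$ therefore contribute $O(m)$.

Let $\mathcal F$ be the event that the conclusion of Proposition 8 fails. The terms $|T_{u,v}|$ contribute at most
$$k^{-1/2}\,\mathbb E|A_1|^2+\mathbb E\big[|A_1|^2;\mathcal F\big].$$
The first term is $O(\sqrt k)$ by Lemma 4. For the second, $|A_1|$ is at most the position of the $(n+2)$-th particle, whose fourth moment is polynomial in $k$. By Cauchy–Schwarz and Proposition 8, this term is $o(1)$. ∎

*Proof of the upper bound in Theorem 1.* By Propositions 5 and 9,
$$\mathbb EM_{n+1}-\mathbb EM_n\le\frac m{k+m}+O(k^{-3/2})\qquad(k^2\le n\le k^4).$$
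Each of the first $k^2$ increments is at most one. So for $n=k^4$,
$$\frac{\mathbb EM_n}n\le\frac m{k+m}+O(k^{-3/2}). \tag{9}$$

We pass to the limit by a block argument of the kind used by Alexander [1]. Let $N$ be large and $x=\lfloor\alpha Nn\rfloor$. Then $L(x,Nn)$ is the maximum, over $0=z_0\le\dots\le z_N=x$, of the sum of the values of the boxes
$$(z_{l-1},z_l]\times((l-1)n,\,ln],\qquad l=1,\dots,N.$$
There are at most $\binom{x+N}N\le(e(\alpha n+1))^N$ such sums.

Since $\mathbb EL(z,n)\le\rho z+\mathbb EM_n$ for every $z$, each sum has mean at most $\rho x+N\,\mathbb EM_n$. Each sum depends on at most $(1+\alpha)Nn$ independent letters, and changes by at most one when a letter is changed. By the bounded differences inequality, it is sub-Gaussian with variance parameter $O(Nn)$. The standard bound for the expected maximum of sub-Gaussian variables gives
$$\mathbb EL(x,Nn)\le\rho x+N\,\mathbb EM_n+O\big(N\sqrt{n\log n}\big).$$
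Divide by $Nn$ and let $N\to\infty$. Using $n=k^4$, (9) and (6),
$$\gamma_k(\alpha)\le\frac\alpha{1+m_*}+\frac{m_*}{k+m_*}+O(k^{-3/2})=\beta_k(\alpha)+O(k^{-3/2}).$$
Together with the lower bound of Section 4, this proves Theorem 1. ∎
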